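\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Large Sequential Auctions Need Not Be Competitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a full information sequential auction of identical items becomes competitive when the market is large and every buyer is small. We prove that it need not. For every large enough constant $d$ there is a fixed market, with decreasing marginal values and no buyer wanting more than $d$ items, in which every large replica has a subgame perfect equilibrium with only an $O(1/d)$ fraction of the optimal welfare. In this equilibrium all but an $O(1/d)$ fraction of the items sell for $1/d$ times the competitive price, and the price then rises. Every bid survives the iterative deletion of weakly dominated strategies in its round. The welfare bound is tight up to a constant factor, so a large market has essentially no better guarantee than a small one. Rising prices are necessary for this failure: with any number of buyers, an equilibrium that obeys the declining price anomaly misallocates at most $d-1$ items.
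\end{abstract}

\section{Introduction}

Identical items that are auctioned one after another ought to fetch about the same price. Often they do not. Ashenfelter~\cite{Ash89} reported falling prices at wine auctions, and this {\em declining price anomaly} has since been recorded in many other markets. Gale and Stegeman~\cite{GS01} showed that strategic bidding alone can produce it: with two fully informed buyers, equilibrium prices never rise. Narayan, Prebet and Vetta~\cite{NPV19} then found an auction with three buyers and eight items in which prices do rise, although such instances were very rare in their experiments. They offered their example as a reason why multi-buyer auctions had resisted quantitative analysis. Indeed, the sharp published efficiency bounds for identical items concern two buyers, where the price of anarchy is $1-1/e$ for decreasing marginal values~\cite{AV20}; see also~\cite{BBB08,ALV20}.

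In these examples, prices move because of market power. A buyer who wants much of the supply concedes some items in order to pay less for the rest. Rodriguez~\cite{Rod09} describes such a buyer as a monopsonist facing the residual supply. One would therefore expect the law of one price, and efficiency with it, to return once each buyer wants a vanishing share of the items. Static auctions support this expectation. Under suitable uncertainty, large discriminatory and uniform-price auctions are nearly efficient~\cite{Swi01,FIL16}. With full information, pure equilibria of simultaneous first-price auctions are Walrasian~\cite{Bik99}.

For sequential auctions, the closest earlier results concern non-identical items. Paes Leme, Syrgkanis and Tardos~\cite{PST12} proved that the inefficiency is unbounded for submodular buyers. Feldman, Lucier and Syrgkanis~\cite{FLS13} proved that it can be of order $d$ when each buyer wants at most $d$ items. These results do not test the effect of competition. With non-identical items, a large inefficient market is obtained by placing small unrelated markets side by side. With identical items this is impossible, since every buyer may bid on every item.

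\subsection{Results and Overview of the Paper}

The {\em demand} of a buyer is the number of its positive marginal values. The {\em $m$-fold replica} of a market has $m$ copies of each buyer and $m$ times as many items. Our main result is that replication does not make a sequential auction competitive.

\begin{theorem}\label{thm:main}
For every integer $d>3600$ there is a market with weakly decreasing marginal values and demands at most $d$ such that, for every sufficiently large $m$, its $m$-fold replica has the following properties.
\begin{enumerate}
\item[(a)] The unique Walrasian price is $1$, and this remains true if any one buyer is deleted.
\item[(b)] There is an equilibrium in which at least a $1-3600/d$ fraction of the items are sold at price $1/d$ to buyers who value them at $1/d$. The price later rises to $1$.
\item[(c)] The welfare of this equilibrium is at most $3600/d$ times the optimum.
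\end{enumerate}
\end{theorem}

We have not tried to optimize the constant. A variant of the construction reverses the anomaly outright: the price is low for half of an arbitrarily long auction and high for the other half (Corollary~\ref{cor:rise}).

A much simpler theorem marks the limits of this behaviour. Say that an allocation {\em misallocates at most $j$ items} if it can be made optimal by moving at most $j$ items.

\begin{theorem}\label{thm:positive}
Take any equilibrium of a sequential auction with any number of buyers, weakly decreasing marginal values, and demands at most $d$.
\begin{enumerate}
\item[(a)] Its welfare is at least $1/d$ times the optimum.
\item[(b)] If its prices weakly decline, then it misallocates at most $d-1$ items.
\item[(c)] If $d=2$, then it misallocates at most one item, whatever its prices.
\end{enumerate}
\end{theorem}

Part~(a) is a version, for identical items, of a bound known from~\cite{PST12,FLS13}. With Theorem~\ref{thm:main} it shows that the price of anarchy is $\Theta(1/d)$ even in the large market limit. Part~(b) shows what is at stake in the question of~\cite{NPV19}. Declining prices would have made large auctions efficient, so every failure on the scale of Theorem~\ref{thm:main} violates the anomaly.

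Our equilibria are of the refined kind introduced in~\cite{PST12}: in every round, on or off the equilibrium path, no buyer exceeds its {\em dropout bid}. This excludes the easy construction in which a losing buyer threatens to pay more than winning is worth to it. The refinement can leave several possible winners in a round. As in~\cite{PST12}, the choice among them may depend on who won the earlier rounds. Thus Theorem~\ref{thm:main} concerns the worst equilibrium, and we do not claim it for the fixed tie-breaking rules studied in~\cite{NPV19}. The same markets also have an efficient equilibrium.

The proof uses several earlier ideas. Multiple continuation equilibria can support cooperation over a finite horizon, as Beno\^{\i}t and Krishna~\cite{BK85} showed for repeated games. History-dependent play can defeat competition in decentralized trade, as Rubinstein and Wolinsky~\cite{RW90} showed. In the construction of~\cite{FLS13}, strong buyers give up early items to protect later profits. Our punishments use an observation from~\cite{NPV19}: a buyer may bid to stop one rival although it would prefer a different rival to win. The new difficulty is to discipline unboundedly many buyers, with no special items and no dominated bids. We do this with one group of buyers whose size and demand do not grow with the market.

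Section~\ref{sec:model} gives the model and Section~\ref{sec:positive} proves Theorem~\ref{thm:positive}. Section~\ref{sec:market} presents the market and outlines its equilibrium. Section~\ref{sec:reduced} reduces the analysis to a smaller auction, which is studied in Section~\ref{sec:core}. Section~\ref{sec:low} assembles the equilibrium.

\section{The Sequential Auction Model}\label{sec:model}

There are $T$ identical items, sold one per round by first-price auctions. Buyer~$i$ has marginal values $v_i(1)\ge v_i(2)\ge\dots\ge0$, known to all. We call these its {\em units}. As in~\cite{PST12}, a bid $p^+$ beats a bid $p$ and costs $p$.

A {\em node} $x$ records how many items each buyer holds. At $x$ there are $t=T-\sum_i x_i$ items left, and the {\em current value} of buyer~$i$ is $v_i=v_i(x_i+1)$. The node is a {\em sink} if $t=0$. Otherwise its {\em children} are the nodes $x+\e_i$. The {\em utility} of a buyer at a node always means its profit from that node onwards.

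\subsection{Equilibria in Sequential Auctions}

We define equilibria recursively. At a sink there is one equilibrium, with all utilities zero. At any other node $x$, an {\em equilibrium} $E$ consists of an equilibrium $E_j$ at each child $x+\e_j$, a winner $k$, and a price $p\ge0$, subject to three conditions. To state them, give the arc from buyer~$i$ to buyer~$j\ne i$ the weight
\[
w_{ij}\ =\ v_i+u_i(E_i)-u_i(E_j).
\]
This is the most that $i$ would pay to win in place of $j$. An arc is {\em heavy} if its weight exceeds $p$. A buyer is {\em in at price $q$} if a path of arcs of weight at least $q$, possibly empty, leads from it to a directed cycle of such arcs. The conditions are:
\begin{enumerate}
\item[(E1)] No directed cycle consists of heavy arcs.
\item[(E2)] No heavy arc enters $k$.
\item[(E3)] If $p>0$, then $k$ is in at price $p$.
\end{enumerate}
The utilities are $u_k(E)=v_k-p+u_k(E_k)$, and $u_i(E)=u_i(E_k)$ for $i\ne k$. The {\em path} of $E$ is this sale followed by the path of $E_k$.

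These conditions describe the outputs of the ascending price mechanism of~\cite{PST12}, as presented in~\cite{NPV19}. There a buyer stays while it wishes to beat another buyer who has stayed. Its dropout bid $\beta_i$ is therefore the highest positive price at which it is in, or $0$ if there is none. Conditions (E1) and (E3) say that $p=\beta_k$ is the highest dropout bid. Condition (E2) says that $k$ is a source of the overbidding graph. In each round, the bids in $[0,\beta_i]$ are exactly those that survive the iterative deletion of weakly dominated strategies~\cite{PST12}.

In the equilibria we construct, every price is positive, and the bids are as follows. Let $k$ bid $p^+$, let the next buyer $j$ on the route given by (E3) bid $p$, and let all others bid $0$. Nobody exceeds its dropout bid. By (E2) nobody gains by outbidding $k$, and $k$ does not gain by losing to $j$ because $w_{kj}\ge p$. Hence these bids form a subgame perfect equilibrium. They also form one, with the same outcome, if second-price auctions are used.

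\begin{lemma}\label{lem:basic}
Every equilibrium satisfies the following.
\begin{enumerate}
\item[(a)] $u_i(E)\ge v_i-p+u_i(E_i)$ for every $i$, with equality for the winner.
\item[(b)] If $p>0$, then $u_k(E)\ge u_k(E_j)$ for some buyer $j\neq k$ who is in at price $p$.
\item[(c)] All utilities are non-negative.
\end{enumerate}
Moreover, any choice of equilibria at the children extends to an equilibrium at $x$. Let $p$ be the highest dropout bid, start from any buyer with that dropout bid, and follow heavy arcs backwards for as long as possible. The buyer reached is a valid winner.
\end{lemma}
\begin{proof}
Part (a) restates (E2), part (b) follows from (E3), and part (c) follows from (b) by induction. For the last claim, the choice of $p$ gives (E1), so the backward walk stops. Each buyer it visits has dropout bid $p$.
\end{proof}

\subsection{The Two-Buyer Case}

With two buyers the price at each node is $\min(w_{12},w_{21})$, and a buyer with the larger weight wins. We use the following result once.

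\begin{theorem}[Gale and Stegeman~\cite{GS01}]\label{thm:GS}
Define the winner and price at every node of a two-buyer auction by this rule. Then prices weakly decline along the path from any node. In particular, they are non-negative.
\end{theorem}

\section{Declining Prices and Efficiency}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $q$ be the lowest price on the path, and let $W$ be the welfare. Two facts follow from Lemma~\ref{lem:basic}. First, a buyer's last purchase is worth at least its price, so every unit sold has value at least $q$. Second, in any round from which a buyer makes no further purchase, the price is at least its current value.

(a) A buyer who wins nothing has $v_i(1)\le q$. Therefore
\[
\OPT\ \le\ Tq+d\sum_{i\text{ wins}}\big(v_i(1)-q\big)\ \le\ Tq+d(W-Tq)\ \le\ dW.
\]

(b) The last price is $q$. So every unsold unit of value above $q$ belongs to the last winner, who has at most $d-1$ of them. No other unsold unit is worth more than any unit sold.

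(c) Let $\tau$ be the last round with price $q$. Suppose buyer~$i$ has an unsold unit of value above $q$. Then $i$ wins exactly one item, say in round $\tau'$. All later prices are at least $v_i(2)>q$, so $\tau\le\tau'$. If $\tau<\tau'$, then the utility of $i$ in round $\tau$ is less than $v_i(1)-q$, contrary to Lemma~\ref{lem:basic}(a). Hence $i$ is the winner of round $\tau$, and there is at most one such unit.
\end{proof}

\section{A Large Auction with Rising Prices}\label{sec:market}

Fix an integer $D\ge1$ and a number $0<\eps\le\frac12$. Put
\[
r=D+50,\qquad \alpha=70r,\qquad \mu_1=4r+30,\qquad \mu_2=5r-21=\mu_1+D-1,\qquad \delta=1-\eps .
\]
There are four types of buyer. Marginal values not shown are zero.
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
Type & Marginal values & Number of buyers\\
\hline
$M$ & $\alpha$ units of value $3$ & $n_M$\\
$S$ & $6$ units of value $2$ & $n_S$\\
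$F$ & $3$ units of value $7$, then $D$ units of value $1$ & $n_F$\\
$L$ & one unit of value $\eps$ & $n_L$\\
\hline
\end{tabular}
\end{center}
Let $h=\alpha n_M+6n_S+3n_F$ be the number of units of value above $1$, and let $s=T-h$. We assume throughout that
\begin{equation}\label{eq:counts}
n_M\ge1,\qquad n_S\ge r,\qquad n_L\ge T+2,\qquad h<T\le(n_F-2)(D+3).
\end{equation}
The last inequality gives
\begin{equation}\label{eq:plenty}
Dn_F\ >\ s+\alpha .
\end{equation}
An optimal allocation serves all $h$ units of value above $1$, and $s$ units of value $1$. No demand exceeds $\alpha$. So by~\eqref{eq:plenty}, even after deleting a buyer there are more than $T$ units of value at least $1$, and fewer than $T$ of value above $1$. The unique Walrasian price is therefore $1$, with or without that buyer.

\begin{theorem}\label{thm:construction}
Under~\eqref{eq:counts}, the auction has an equilibrium with the following path.
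\begin{enumerate}
\item[(a)] The $L$-buyers win $s+\mu_1$ items, each at price $\eps$. The other items serve all units of value above~$1$, except for $\mu_1$ units of one $M$-buyer.
\item[(b)] The price is $1$ in the first $\alpha(n_M-1)+6(n_S-r)$ rounds and in the last $2n_F+5r+\mu_1-1$ rounds. It is $\eps$ in every round between.
\end{enumerate}
The auction also has an efficient equilibrium in which every price on the path is $1$.
\end{theorem}

Before proving this, we derive its consequences.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D=\lfloor d/70\rfloor-50$ and $\eps=1/d$, so that $\alpha\le d<70(D+51)$. The base market has $T_0=(4\alpha-2)(D+3)$ items, one $M$-buyer, one $S$-buyer, $4\alpha$ $F$-buyers and $T_0+2$ $L$-buyers. Its $m$-fold replica has
\[
h=(13\alpha+6)m\le14\alpha m,\qquad s=(4\alpha D-\alpha-2D-12)m\ge(4D-2)\alpha m,
\]
and satisfies~\eqref{eq:counts} for all $m\ge r$. Part (a) was shown above.

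In the equilibrium of Theorem~\ref{thm:construction}, the fraction of items not won by $L$-buyers is at most $h/(h+s)\le7/(2D+6)$. The units of value above $1$ have total value $H=(87\alpha+12)m\le88\alpha m$. So the ratio of the equilibrium welfare to the optimum is at most
\[
\frac{H+\eps s}{H+s}\ \le\ \eps+\frac{44}{2D+43}.
\]
Since $D\ge1$ and $d<70(D+51)$, we have $7/(2D+6)\le3185/d$ and $44/(2D+43)\le3560/d$.
\end{proof}

\begin{corollary}\label{cor:rise}
For every $0<\eps\le\frac12$ and every sufficiently large $T$, there is an auction with $T$ items and Walrasian price $1$, in which one buyer has demand $3570$ and all others have demand at most $6$, with the following equilibrium. The price is $\eps$ for the first $T/2-O(1)$ rounds and $1$ thereafter, and $T/4-O(1)$ items go to buyers of value $\eps$.
\end{corollary}
\begin{proof}
Take $D=1$, $n_M=1$, $n_S=r$, $n_F=\lceil T/4\rceil+2$ and $n_L=T+2$.
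\end{proof}

Here is an outline of the equilibrium. First, all but one of the $M$-buyers and all but $r$ of the $S$-buyers are served at price $1$. Call the remaining $M$-buyer simply $M$. Next, the $L$-buyers win their items while the stronger buyers wait. Each stronger buyer waits because it is promised a purchase at price $\eps$ later on, and it forfeits that discount if it interrupts. Then the discounts are paid out. Finally, the remaining items sell at price $1$.

The hard part is the end of the discount phase. A buyer who has had its discount will pay $1$ for each further item. Why does it not outbid the next buyer at price $\eps$? We arrange that, at this stage, $M$ is close to indifferent between conceding to the $S$-buyers and outbidding them. Both courses turn out to be equilibria. If everyone expects that a win by $M$ will lead to the second course, then $M$ bids $2$ and someone has to stop it. That job is given to the buyer who deviated. It pays one unit extra, and nobody else is harmed.

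\section{The Reduced Auction}\label{sec:reduced}

In this section we remove the $F$- and $L$-buyers from the analysis. Fix a node. An $F$-buyer with $\kappa_i\ge1$ units of value $7$ still to buy is a {\em spectator}, and we put $K=\sum_i\kappa_i$. An $M$- or $S$-buyer with positive current value is a {\em core buyer}. Spectators and core buyers are {\em live}. Every other buyer has current value at most $1$ and is {\em idle}. By~\eqref{eq:counts}:
\begin{equation}\label{eq:abundant}
\text{At every non-sink node, at least three $F$-buyers and two $L$-buyers have positive current value.}
\end{equation}

\subsection{When the Spectators Want Every Item}

\begin{lemma}\label{lem:scarce}
Suppose $t\le K$. Let $c=K-t$ and $\kappa^*=\max_i\kappa_i$. Let $v$ be the largest of $1$ and the current values of the non-spectators, and let $\Delta=7-v$. There is an equilibrium in which non-spectators have utility $0$ and spectator~$i$ has utility
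\[
0\ \text{ if }\kappa^*\le c,\qquad\quad \Delta(\kappa_i-c)\ \text{ if }\kappa_i=\kappa^*>c,\qquad\quad \Delta\kappa_i\ \text{ otherwise.}
\]
\end{lemma}
\begin{proof}
Use induction on $t$; at a sink $\kappa^*\le c$. Use the stated equilibrium at every child. A win by a spectator leaves $c$ and $v$ unchanged, and any other win increases $c$ by one. Arcs leaving non-spectators have weight at most $v$. Every price below is at least $v$, so only arcs between spectators matter for (E1) and (E2).

{\em Case 1: $\kappa^*\le c$.} There are at least two spectators, since $K>c$. All utilities at the children are zero, so arcs leaving spectators have weight $7$. Any spectator wins at price $7$.

{\em Case 2: $\kappa^*>c$ and at least two spectators attain $\kappa^*$.} An arc from one of these to another spectator has weight $7+\Delta(\kappa^*-1)-\Delta(\kappa^*-c)=v+c\Delta$. Other arcs between spectators have weight $v$. A spectator attaining $\kappa^*$ wins at price $v+c\Delta$.

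{\em Case 3: $\kappa^*>c$, only spectator $i$ attains $\kappa^*$, and there are other spectators.} Arcs between spectators have weight $v$, except that those entering $i$ have weight at least $v$. A spectator other than $i$ wins at price $v$.

{\em Case 4: there is one spectator $i$.} Then $t\le3$ and the stated utility is $\Delta t$. By~\eqref{eq:abundant}, some non-spectator $j$ has current value $v$, so $w_{ji}=v$. If $j$ wins, then $v$ falls to some $v'\ge1$. Hence $w_{ij}=7-(t-1)(v-v')\ge3\ge v$, and $i$ wins at price $v$.

In each case (E1)--(E3) hold and the resulting utilities are as stated.
\end{proof}

\subsection{Lifting Equilibria}

Now suppose $t\ge K$. The {\em reduced auction} at the node has $t'=t-K$ items. Its participants are the core buyers, with their positive values lowered by $1$, and an {\em outsider} $0$ whose values are all zero. A core buyer leaves once its demand is met. The outsider stands for the $F$-buyers with current value~$1$.

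Equilibria of the reduced auction are defined as before, with two changes. The outsider has a loop of weight~$0$, which counts as a cycle, and (E3) is required even when $p=0$. The outsider always has utility~$0$ and all arcs leaving it have weight~$0$. So it is never in at a positive price, and can win only at price~$0$. Lemma~\ref{lem:basic} still holds, where the backward walk must start from a participant who is in at price $p$. In particular, equilibria exist.

For an equilibrium $E$ of the reduced auction, define $f(E)=\min(p,f(E_k))$ if $t'\ge1$. If $t'=0$, let $f(E)$ be the highest current value of a participant.

\begin{lemma}\label{lem:lift}
Let $E$ be an equilibrium of the reduced auction at $x$. There is an equilibrium at $x$, the {\em lift} of $E$, in which core buyers have the same utilities as in $E$, spectator~$i$ has utility $\kappa_i(6-f(E))$, and idle buyers have utility $0$. If $t'\ge1$ and all prices on the path of $E$ are $0$, then all prices on the path of the lift are $1$.
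\end{lemma}
\begin{proof}
Use induction on $t$. If $t'=0$, apply Lemma~\ref{lem:scarce} with $c=0$. Otherwise let $E$ have winner $k$ and price $p$, and write $f=f(E)\le p$. At the child of a core buyer $j$, use the lift of $E_j$. At the child of an idle buyer, use the lift of $E_0$. A win by a spectator does not change the reduced auction, so at its child use the lift of $E$ itself. The price will be $p+1$. The weights are as follows.
\begin{itemize}
\item An arc from a core buyer to a core or idle buyer has the corresponding reduced weight plus $1$.
\item An arc from a core buyer to a spectator has weight at most $p+1$, with equality if it leaves $k$. This is Lemma~\ref{lem:basic}(a).
\item An arc between spectators has weight $1+f$.
\item An arc from spectator $i$ to a core buyer $j$ has weight $1+f+\kappa_i(f(E_j)-f)$. For an arc to an idle buyer, replace $E_j$ by $E_0$.
\item An arc leaving an idle buyer has weight equal to that buyer's current value, which is at most $1$.
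\end{itemize}
No heavy arc enters a spectator or leaves an idle buyer. So (E1) is inherited from $E$.

{\em Case 1: there is no spectator.} By~\eqref{eq:abundant} two $F$-buyers have current value $1$. They form a cycle of weight $1$, which takes the place of the outsider's loop. Let $k$ win, or one of these two buyers if $k=0$. Conditions (E2) and (E3) are inherited from $E$.

{\em Case 2: there is a spectator and $f<p$.} Then $p>0$, so $k$ and its route to a cycle lie in the core. Also $f(E_k)=f$, so arcs from spectators to $k$ are not heavy. Let $k$ win.

{\em Case 3: there is a spectator $i$ and $f=p$.} Let $i$ win; then (E2) holds. Note that $f(E_k)\ge f$. If $k\ne0$, then $i$ and $k$ form a cycle with weights at least $p+1$. If $k=0$, then $p=0$. In that event either $i$ forms a cycle of weight $1$ with a second spectator, or it has arcs of weight at least $1$ to two $F$-buyers of current value $1$. So (E3) holds.

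The utilities are as claimed in each case. If all prices on the path of $E$ are $0$, then Case~3 applies until no spectator remains, and Case~1 applies afterwards.
\end{proof}

\section{One Monopsonist and Its Rivals}\label{sec:core}

This section takes place entirely in the reduced auction, with one $M$-buyer and at most $r$ $S$-buyers. Their values per unit are now $2$ and $1$. Let $M$ have $a$ units left to buy, let $S$-buyer $j$ have $y_j\in\{0,\dots,6\}$, and write $|y|=\sum_j y_j$. We describe the {\em state} by $(z,\mu,y)$, where
\[
z=t'-|y|,\qquad \mu=a-z .
\]
Thus $z$ items remain for $M$ if all $S$-buyers are served, and $\mu$ is its resulting shortfall. We allow $z<0$, and assume $\mu\ge0$ in this section.

Buyer $M$ has two natural courses. It can concede, and take $z$ items at price $0$ for utility $2z$. Or it can compete, and take $\min(a,t')$ items at price $1$. The {\em gain} from competing is
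\[
g\ =\ \min(a,t')-2z\ =\ \min(\mu,|y|)-z .
\]
A win by $M$ lowers $z$ by one and raises $g$ by one. A win by an $S$-buyer leaves $z$ and $\mu$ unchanged. It leaves $g$ unchanged if $|y|>\mu$, and lowers $g$ by one otherwise. A win by the outsider lowers $z$ and raises $\mu$ by one. We speak of the {\em $M$-child} and the {\em $S$-children} of a state.

The {\em surplus} of an equilibrium is $Y(E)=u_M(E)-2z$. For an $S$-buyer $j$ we have
\begin{equation}\label{eq:wM}
w_{Mj}=Y(E_M)-Y(E_j).
\end{equation}
Also $Y(E)$ equals $Y(E_M)-p$, or $Y(E_j)$, or $Y(E_0)-2$, according as $M$, or $j$, or the outsider wins. Note that $u_j\le y_j$ always. We call an equilibrium
\begin{itemize}
\item {\em calm} if all prices on its path are $0$, $Y=0$, and $u_j=y_j$ for all $j$;
\item {\em high} if all prices on its path are at least $1$, in which case $u_j=0$ for all $j$ and $Y\le g$;
\item {\em full} if it is high and $Y=g$;
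\item {\em regular} if it is high or has $Y=0$.
\end{itemize}
Our goal is to find states with gain $1$ that have both a calm and a full equilibrium. When we do not specify the equilibrium at a child, it is arbitrary.

\subsection{Regular Equilibria}

\begin{lemma}\label{lem:secure}
Every equilibrium has $Y\ge0$.
\end{lemma}
\begin{proof}
This is clear if $z\le0$. Otherwise use induction on $t'$. If $p=0$, then $Y(E)\ge Y(E_M)$ by Lemma~\ref{lem:basic}(a). If $p>0$, the outsider is not in. So either an $S$-buyer $j$ wins, or $M$ wins and Lemma~\ref{lem:basic}(b) applies with an $S$-buyer $j$. Either way $Y(E)\ge Y(E_j)$.
\end{proof}

\begin{lemma}\label{lem:regular}
If $\mu\ge6$, there is a regular equilibrium.
\end{lemma}
\begin{proof}
Use induction on $t'$. If $y=0$, then $u_M\le2t'=2z$, so every equilibrium has $Y=0$. If $t'=0$, the trivial equilibrium is high.

Suppose exactly one $S$-buyer $j$ remains. Then $|y|\le\mu$, so $a\ge t'$ and $M$ stays to the end. Use the equilibrium of Theorem~\ref{thm:GS} between $M$ and $j$ for as long as $j$ remains. After that, $M$ has utility $2t'$ and prices are $0$, in both the two-buyer auction and the reduced one. Prices are non-negative, so the outsider has no heavy arc and (E1)--(E3) hold. If $Y>0$, then $M$ wins more than $z$ items, so $j$ is still present in the last round. The last price is then $1$, and by Theorem~\ref{thm:GS} the equilibrium is high.

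Suppose at least two $S$-buyers remain. Use regular equilibria at all children, and any valid winner $k$ and price $p$. If $Y(E)>0$, then $Y(E_k)>0$, so $E_k$ is high. An $S$-buyer $j\ne k$ has $u_j(E_k)=0$, so $w_{jk}\ge1$. Hence $p\ge1$ and $E$ is high.
\end{proof}

\subsection{Equilibria in which $M$ Concedes}

\begin{lemma}\label{lem:calmstep}
\begin{enumerate}
\item[(a)] If $y=0$, every equilibrium is calm.
\item[(b)] Let $z\ge1$ and $y\neq0$. If the $S$-children have calm equilibria and the $M$-child has an equilibrium with $Y=0$, then there is a calm equilibrium.
\item[(c)] If $\mu\ge6$ and $g<0$, there is a calm equilibrium.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every cycle passes through the outsider, so all prices are $0$. As above, $Y=0$.

(b) Use the given equilibria. Every arc entering an $S$-buyer has weight $0$. So the only positive arcs go from $S$-buyers to $M$, or into the outsider. Let any $S$-buyer $j$ win at price $0$. It is in at this price because $w_{j0}=y_j-u_j(E_0)\ge0$.

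(c) Here $z\ge1$. The $M$-child has gain at most $0$, so a regular equilibrium there has $Y=0$. The $S$-children have negative gain. Apply (a) and (b), with induction on $|y|$.
\end{proof}

The $S$-buyers can make $M$ concede even when its gain is positive. They take turns to outbid it until the gain has disappeared. In the next lemma, $q_j$ should be thought of as the number of turns assigned to buyer~$j$, and $\sigma$ as the cost of a turn.

\begin{lemma}\label{lem:quota}
Let $\mu\ge6$ and $\sigma\ge\max(g+1,1)$. Let $q_j\ge0$ be integers with $\sigma q_j\le y_j$. If $g\ge0$, suppose also that $\sum_j q_j\ge|y|-z+1$. Then there is an equilibrium with $Y=0$ and $u_j\ge y_j-\sigma q_j$ for all $j$.
\end{lemma}
\begin{proof}
Use induction on $|y|$. If $g<0$, use Lemma~\ref{lem:calmstep}(c). Otherwise $1\le|y|-z+1\le\sum_j q_j\le|y|$. So $z\ge1$, and some buyer has a positive quota $q_j$.

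At the child of an $S$-buyer $j$, apply the induction hypothesis with $q_j$ lowered by one if it is positive. At the other two children use regular equilibria. Put $Y'=Y(E_M)$, so that $0\le Y'\le\sigma$. By~\eqref{eq:wM}, every arc from $M$ to an $S$-buyer has weight $Y'$. An arc from a buyer with quota zero to another $S$-buyer has weight at most $0$.

Let $p$ be the highest price at which some participant is in. If $Y'>0$, then $E_M$ is high, and a buyer $j$ with positive quota has
\[
w_{jM}\ =\ 1+u_j(E_j)\ \ge\ y_j-\sigma(q_j-1)\ \ge\ \sigma\ \ge\ Y'.
\]
So $j$ is in at price $Y'$. In all cases, then, $p\ge Y'$.

Suppose $p=0$, and take any valid winner. By Lemma~\ref{lem:basic}(a), each remaining $S$-buyer has $u_j\ge1+u_j(E_j)$, which gives the required bound. The outsider cannot be the winner. If it were, then $Y(E_0)=Y(E)+2>0$, so $E_0$ would be high and these utilities would be zero. So $M$ or an $S$-buyer wins, and $Y(E)=0$.

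Suppose $p>0$. Some buyer with positive quota is in at price $p$. We saw this above if $p=Y'$. If $p>Y'$, then neither $M$ nor the outsider is in, so a cycle with weights at least $p$ consists of buyers with positive quota. Only buyers with positive quota have heavy arcs into $S$-buyers. Following heavy arcs backwards therefore yields a valid winner $k$ with $q_k\ge1$. We have $Y(E)=0$, and the bounds for the other buyers are inherited from $E_k$. If $p\le\sigma$, then
\[
u_k(E)\ \ge\ 1-\sigma+(y_k-1)-\sigma(q_k-1)\ =\ y_k-\sigma q_k .
\]
If $p>\sigma$, then $M$ is not in. By Lemma~\ref{lem:basic}(b), $u_k(E)\ge u_k(E_l)\ge y_k-\sigma q_k$ for some other $S$-buyer $l$.
\end{proof}

\begin{lemma}\label{lem:calm}
There is a calm equilibrium if either
\[
\text{(a)}\quad \mu\ge4r+3\ \text{ and }\ z\ge\mu-1,\qquad\text{or}\qquad \text{(b)}\quad \mu\le5\ \text{ and }\ z\ge11|y| .
\]
\end{lemma}
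\begin{proof}
In both parts we use induction on $|y|$, starting from Lemma~\ref{lem:calmstep}(a).

(a) The $M$-child has gain at most $2$. Apply Lemma~\ref{lem:quota} to it with $\sigma=3$ and $q_j=\lfloor y_j/3\rfloor\ge y_j-4$. This is allowed because $\sum_j q_j\ge|y|-4r\ge|y|-(z-1)+1$. We obtain an equilibrium with $Y=0$, and Lemma~\ref{lem:calmstep}(b) applies.

(b) Fix $\mu$ and $y\ne0$, and put $z_0=11(|y|-1)$. We build equilibria for $z=z_0,z_0+1,\dots$ in turn. Begin with any equilibrium at $z_0$; its surplus is at most $2\mu\le10$. For $z>z_0$, use the previous equilibrium as $E_M$ and calm equilibria at the $S$-children.

Put $Y'=Y(E_M)$. If $Y'=0$, Lemma~\ref{lem:calmstep}(b) gives a calm equilibrium. If $Y'>0$, then some $S$-buyer is not fully served in $E_M$, so $\theta=\max_j w_{jM}\ge1$. Arcs between $S$-buyers have weight $0$, and arcs from $M$ to them have weight $Y'$. If $\theta\ge Y'$, a buyer attaining $\theta$ wins at price $Y'$, and the surplus is $0$. Otherwise $M$ wins at price $\theta$, and the surplus is at most $Y'-1$. So the surplus is $0$ by $z_0+10$, and our equilibria are calm from $z_0+11$ onwards.
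\end{proof}

\subsection{Equilibria in which $M$ Competes}

The defence above works because a buyer who outbids $M$ can expect others to take the later turns. If instead it expects to take those turns itself, then it is not willing to start.

\begin{lemma}\label{lem:Mwins}
Let $a,t',g\ge1$ and $y\ne0$. Suppose the $M$-child has a full equilibrium, and the child of each $S$-buyer $j$ has a regular equilibrium $E_j$ with $u_j(E_j)\le g$. Then there is a high equilibrium. If all these $E_j$ are high, there is a full one.
\end{lemma}
\begin{proof}
Put $\theta_j=1+u_j(E_j)$, so $1\le\theta_j\le g+1$. Every arc leaving $j$ has weight at most $\theta_j$, and $w_{jM}=\theta_j$. Also $w_{Mj}=g+1-Y(E_j)\ge\theta_j$. Indeed, either $Y(E_j)=0$, or $E_j$ is high, in which case $\theta_j=1$ and $Y(E_j)\le g$. Let $M$ win at price $p=\max_j\theta_j$. All heavy arcs leave $M$, and $M$ forms a cycle with a buyer attaining the maximum. This is a high equilibrium with surplus $g+1-p$. If all $E_j$ are high, then $p=1$.
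\end{proof}

\begin{lemma}\label{lem:full}
If $\mu\ge4r+30$, $|y|\ge\mu+15$ and $g=1$, there is a full equilibrium.
\end{lemma}
\begin{proof}
We keep $\mu$ fixed throughout.

{\em Step 1: there is a high equilibrium whenever $g\ge5$, and a full one whenever $g\ge6$.} Use induction on $t'$. If $a=0$ or $t'=0$, then $u_M=0$ and $Y=g>0$, so a regular equilibrium is full. Otherwise $y\ne0$, since $y=0$ would give $g<0$. The $M$-child has gain at least $6$, and $u_j(E_j)\le y_j-1\le5\le g$ for any $E_j$. So Lemma~\ref{lem:Mwins} gives a high equilibrium. If $g\ge6$, the $S$-children have gain at least $5$, and the lemma gives a full one.

\smallskip
{\em Step 2: for $g=5,4,3,2,1$, there is a full equilibrium whenever $|y|\ge\mu+3(6-g)$.} Fix $g$ and put $N=\mu+3(5-g)$. By Step~1 or by the previous case, states with gain $g+1$ and $|y|\ge N$ have full equilibria. States with gain $g$ and $|y|\ge\mu$ all have $z=\mu-g$.

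It suffices to find high equilibria at gain $g$ when $|y|=N+2$. For then Lemma~\ref{lem:Mwins} gives full equilibria for all $|y|\ge N+3$, by induction on $|y|$. By the same lemma, it suffices to prove the following claim.
\begin{quote}
At a state with gain $g$ and $|y|=N+1$, for each $j$ with $y_j\le5$, there is a regular equilibrium with $u_j\le g$.
\end{quote}
Put $\sigma=g+1$. If $y_j<\sigma$, any regular equilibrium will do. So assume $\sigma\le y_j\le5$, and let $\nu=\lfloor y_j/\sigma\rfloor\in\{1,2\}$. Now $g\le4$, so $|y|\ge4r+34$ and at least $17$ entries of $y$ are $5$ or more. Choose a set $P$ of $15$ such buyers, not including $j$.

Consider any state reached by $S$-buyer wins, at most one of them by a member of $P$, and having $|y|\le N$. There $|y|-z+1\le16-2g\le14$. So Lemma~\ref{lem:quota} applies, with quota one for $14$ members of $P$ who have not won and quota zero for all other buyers. It gives an equilibrium with
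\begin{equation}\label{eq:pool}
Y=0,\qquad u_j=y_j,\qquad u_l\ge y_l-\sigma\quad\text{for all }l\ne j .
\end{equation}
Here and below, $y$ refers to the state under discussion.

For $i=0,\dots,\nu$, let $X_i$ be the state reached when $j$ wins $\nu-i$ further items. At $X_i$ we have $y_j\ge i\sigma$. We construct an equilibrium $G_i$ at $X_i$ that satisfies~\eqref{eq:pool}, except that $u_j=y_j-i\sigma$. The equilibrium $G_0$ has just been given. For $i\ge1$, the state $X_i$ has gain $g$ and $|y|\ge N$. Use a full equilibrium at the $M$-child, $G_{i-1}$ at the child of $j$, and equilibria satisfying~\eqref{eq:pool} at the other $S$-children. Then arcs from $M$ to $S$-buyers have weight $\sigma$, arcs between $S$-buyers have weight at most $\sigma$, and
\[
w_{jM}\ =\ y_j-(i-1)\sigma\ \ge\ \sigma .
\]
So $j$ can win at price $\sigma$, and this defines $G_i$. Finally, $G_\nu$ has $Y=0$ and $u_j=y_j-\nu\sigma\le g$, which proves the claim.
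\end{proof}

\section{Sustaining Low Prices}\label{sec:low}

We now return to the original auction and its original prices. If a node has one live $M$-buyer and at most $r$ live $S$-buyers, we describe it by the state $(z,\mu,y)$ of its reduced auction. Here $\mu$ may be negative. A win by a live buyer leaves $\mu$ unchanged. A win by an idle buyer raises $\mu$ by one and lowers $z$ by one.

\subsection{Sales at the Competitive Price}

Call a node {\em admissible} if at least three buyers are live and one of the following holds:
\begin{enumerate}
\item[(i)] $t'$ is at least the total remaining demand of the core, and some $M$-buyer has won nothing;
\item[(ii)] its state has $a=\alpha$ and $1\le\mu\le\mu_2$;
\item[(iii)] its state has $\mu_1\le\mu\le\mu_2$ and $z\ge\mu$.
\end{enumerate}
A state with $a=\alpha$ and $\mu\le0$ falls under (i). At an admissible node, and at its children, we define a {\em benchmark} $b_i$ for each buyer. It is $6\kappa_i$ for a spectator, $y_i$ for an $S$-buyer, and $0$ for an idle buyer. For an $M$-buyer it is twice its remaining demand in case (i), and $2z$ in cases (ii) and (iii). For distinct live buyers $i$ and $j$,
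\begin{equation}\label{eq:bench}
v_i+b_i(x+\e_i)=b_i(x)+1,\qquad\qquad b_i(x+\e_j)=b_i(x).
\end{equation}
An equilibrium is {\em competitive} if all prices on its path are $1$ and every buyer gets its benchmark.

\begin{lemma}\label{lem:comp}
There is a competitive equilibrium at every admissible node $x$, and at $x+\e_i$ for every live buyer~$i$.
\end{lemma}
\begin{proof}
All these nodes have $t'\ge1$. By Lemma~\ref{lem:lift}, we need only a reduced equilibrium with zero prices on its path that gives each core buyer its benchmark.

In case (i) we use induction on $t'$, over all reduced auctions in which the supply covers the core demand. Arcs between core buyers have weight $0$, and arcs from core buyers to the outsider have non-negative weight. So any core buyer can win at price $0$. The outsider wins once no core buyer remains.

In case (ii), these nodes have $z\ge\alpha-\mu-1$. If $\mu\le5$, then $z\ge66r\ge11|y|$ and Lemma~\ref{lem:calm}(b) applies. If $\mu\ge6$, then $z>\mu$ and Lemma~\ref{lem:calmstep}(c) applies. In case (iii), Lemma~\ref{lem:calm}(a) applies.
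\end{proof}

From now on we adopt a convention. Unless stated otherwise, the equilibrium at the child of an idle buyer is the lift of a reduced equilibrium, which we take to be regular if the state has $\mu\ge6$. The arcs leaving such a buyer then have weight at most its current value.

The next lemma lets us dictate who buys at price $1$, provided that nobody ends up below its benchmark.

\begin{lemma}\label{lem:walk}
Let $x$ be admissible, let buyer $k$ have current value at least $1$, and let $E'$ be an equilibrium at $x+\e_k$. Suppose that selling to $k$ at price $1$, and continuing with $E'$, gives every buyer~$i$ utility at least $b_i(x)$. Then some equilibrium at $x$ does exactly this.
\end{lemma}
\begin{proof}
Use competitive equilibria at the children of the live buyers other than $k$. By~\eqref{eq:bench}, arcs between these buyers have weight $1$. By hypothesis, their arcs to $k$ have weight at most $1$, and the arcs from $k$ to them have weight at least $1$. No heavy arc leaves an idle buyer other than $k$. So (E1) and (E2) hold. There are at least two live buyers other than $k$, which gives (E3).
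\end{proof}

\subsection{Punishing One Buyer}

\begin{lemma}\label{lem:punish}
Let $x$ be admissible with $\mu_1\le z=\mu\le\mu_2$ and $|y|\ge\mu+15$. Let $i$ be a live $F$- or $S$-buyer. There is an equilibrium at $x$ in which $i$ has utility $b_i-1$ and every other buyer gets its benchmark.
\end{lemma}
\begin{proof}
The $M$-child has gain $1$. Let $E_M$ be the lift of the full equilibrium of Lemma~\ref{lem:full}. That equilibrium has $f\ge1$, because its prices are at least $1$ and some core demand is unmet at the end. So in $E_M$ the $S$-buyers get $0$, spectator $j$ gets at most $5\kappa_j$, and $M$ gets $2(z-1)+1$. In particular, $u_i(E_M)\le b_i-1$.

Use competitive equilibria at the children of the other live buyers. Arcs between these buyers have weight $1$. Arcs from $M$ to them have weight $3+2(z-1)+1-2z=2$. Also $w_{iM}\ge2$. So $i$ can win at price $2$, and the utilities follow from~\eqref{eq:bench}.
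\end{proof}

\subsection{Paying Out the Discounts}

Call an $F$- or $S$-buyer {\em fresh} if it has won nothing, and {\em sated} if its whole demand is met. A node is {\em ready} if:
\begin{itemize}
\item exactly one $M$-buyer is live, and either $r-1$ or $r$ $S$-buyers are live;
\item every $F$- or $S$-buyer is sated or holds at most one item;
\item $\mu_1\le\mu\le\mu_2$ and $z\ge\mu$.
\end{itemize}
A ready node is admissible. Its idle buyers have current value at most $\eps$, and it has $|y|\ge5(r-1)=\mu_2+16$.

\begin{lemma}\label{lem:discount}
At every ready node there is an equilibrium in which fresh buyers have utility $b_i+\delta$, buyer $M$ has utility $b_M+\delta$, and all others get their benchmarks. If $z=\mu$, then on its path each fresh buyer wins one item at price $\eps$, then $M$ wins one item at price $\eps$, and a competitive equilibrium follows.
\end{lemma}
\begin{proof}
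First let $z=\mu$, and use induction on the number of fresh buyers. The winner $k$ is a fresh buyer if there is one, and $M$ otherwise. The price is $\eps$. The equilibria at the children of the live buyers are:
\begin{itemize}
\item for $M$, a competitive equilibrium;
\item for $k\ne M$, the equilibrium given by the induction hypothesis;
\item for every other live buyer $i$, the equilibrium of Lemma~\ref{lem:punish} that punishes $i$.
\end{itemize}
Lemma~\ref{lem:punish} applies because $i$ is still live after its win, and $|y|\ge\mu+15$ still holds.

A live buyer $i\notin\{k,M\}$ has $v_i+u_i(E_i)=b_i$, and gets at least $b_i$ when any other live buyer wins. So its arcs to live buyers have weight at most $0$. If $k\ne M$, then $w_{Mk}=1-\delta=\eps$. No heavy arc leaves an idle buyer. Hence no heavy arc enters $k$. A heavy cycle could then contain no buyer but $M$, so there is none.

For (E3), let $\ell$ be an $L$-buyer with current value $\eps$. We have $v_k+u_k(E_k)=b_k+1$, and we claim $u_k(E_\ell)\le b_k$. For an $F$- or $S$-buyer this holds in every lift. For $M$, the state after $\ell$ wins has gain at most $2$, so a regular equilibrium gives $M$ at most $2(z-1)+2=b_M$. Thus $w_{k\ell}\ge1$. By~\eqref{eq:abundant}, $\ell$ forms a cycle of weight $\eps$ with a second $L$-buyer. The winner's utility is $b_k+1-\eps=b_k+\delta$, as required.

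If $z>\mu$, use Lemma~\ref{lem:walk} repeatedly to let $M$ buy $z-\mu$ items at price $1$, and continue as above.
\end{proof}

Buyer $M$ needs more than one discount, because the $L$-buyers will take items that it could have won.

\begin{lemma}\label{lem:compensate}
At a ready node where all live $F$- and $S$-buyers are fresh, there is an equilibrium in which $M$ first wins $z-\mu$ items at price $\eps$, and then Lemma~\ref{lem:discount} is followed. Fresh buyers have utility $b_i+\delta$. If $a=\alpha$, then $M$ has utility at least $2\alpha+\delta$.
\end{lemma}
\begin{proof}
Use induction on $z$; the case $z=\mu$ is Lemma~\ref{lem:discount}. For $z>\mu$, use the induction hypothesis at the child of $M$, and Lemma~\ref{lem:discount} at the child of every other live buyer~$i$. Such a buyer is no longer fresh after winning, so $v_i+u_i(E_i)=b_i+1$. It gets $b_i+\delta$ when another live buyer wins. So its arcs to live buyers have weight exactly $\eps$. Also $w_{Mi}=1+(z-\mu-1)\delta\ge1$. Therefore $M$ can win at price $\eps$.

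The utility of $M$ is $2z+(z-\mu+1)\delta$. If $a=\alpha$, this equals $2\alpha+\delta+(\alpha-2\mu)\delta-2\mu$. Finally, $(\alpha-2\mu)\delta\ge30r\ge2\mu$.
\end{proof}

\subsection{Selling to the Low-Value Buyers}

It remains to make the stronger buyers wait. The threats cannot be symmetric. If a win by either of two buyers cancelled the discount of the other, then they would bid the price up to $1$ against each other. We therefore arrange that a deviation harms only buyers earlier in the order $F,S,M$.

\begin{lemma}\label{lem:wait}
Take a node at which exactly one $M$-buyer is live and it has won nothing, exactly $r$ $S$-buyers are live and they are fresh, and each $F$-buyer is fresh or sated. Suppose $\mu\le\mu_2$, and the number of fresh $F$-buyers is at least $(\mu_1-\mu)/D$. Then there is an equilibrium in which $L$-buyers win $\max(\mu_1-\mu,0)$ items at price $\eps$, and then Lemma~\ref{lem:compensate} is followed. Fresh buyers have utility $b_i+\delta$, idle buyers have utility $0$, and $M$ has utility at least $2\alpha+\delta$.
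\end{lemma}
\begin{proof}
Use downward induction on $\mu$. If $\mu\ge\mu_1$, the node is ready and Lemma~\ref{lem:compensate} applies. Let $\mu<\mu_1$. We choose the equilibria at the children as follows.
\begin{itemize}
\item {\em An $L$-buyer wins.} Then $\mu$ rises by one, and we use the induction hypothesis.
\item {\em A fresh $F$-buyer wins.} It next buys its remaining $D+2$ units at price $1$. This raises $\mu$ by $D$, to at most $\mu_2$, and removes one fresh $F$-buyer. We continue with the induction hypothesis.
\item {\em A fresh $S$-buyer wins.} It next buys its remaining five units at price $1$. Then fresh $F$-buyers, one after another, buy all their units at price $1$, until $\mu\ge\mu_1$. There are enough of them, and we stop with $\mu\le\mu_2$. We continue with Lemma~\ref{lem:compensate}.
\item {\em Buyer $M$ wins.} We use a competitive equilibrium.
\end{itemize}
The sales at price $1$ in the second and third cases are justified by Lemma~\ref{lem:walk}, applied from the last sale backwards. Every node involved is admissible, since $a=\alpha$ and $\mu\le\mu_2$. At each of them, every $F$- and $S$-buyer gets at least its benchmark, and $M$ gets more than $2\alpha\ge b_M$.

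Every live buyer has $v_i+u_i(E_i)=b_i+1$. A fresh $F$-buyer gets $b_i+\delta$ when an $L$-buyer or another fresh $F$-buyer wins. A fresh $S$-buyer gets $b_i+\delta$ when an $L$-buyer or any other fresh buyer wins. Buyer $M$ gets at least $b_M+\delta$ when an $L$-buyer or any fresh buyer wins. All the corresponding arcs have weight at most $1-\delta=\eps$.

So at price $\eps$, no heavy arc enters an $L$-buyer or leaves an idle buyer. Heavy arcs between live buyers go only from $F$ to $S$, from $F$ to $M$, or from $S$ to $M$. Hence there is no heavy cycle. Two $L$-buyers with current value $\eps$ form a cycle of weight $\eps$, and we let one of them win.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $n_M-1$ of the $M$-buyers and $n_S-r$ of the $S$-buyers buy all their units at price~$1$. The resulting node has $\mu=-s$. By~\eqref{eq:plenty} we have $Dn_F\ge s+\mu_1$, so Lemma~\ref{lem:wait} applies there. The nodes before it are admissible of kind (i), and every buyer gets at least its benchmark. So Lemma~\ref{lem:walk} extends this equilibrium back to the start of the auction.

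On the path, $L$-buyers next win $s+\mu_1$ items at price $\eps$. Then $M$ wins $\alpha-2\mu_1$ items at price $\eps$. Then each $F$-buyer, each of the $r$ remaining $S$-buyers, and finally $M$, wins one item at price $\eps$. A competitive equilibrium follows. In it the $F$-buyers win two items each, the $S$-buyers win five each, and $M$ wins $\mu_1-1$, all at price $1$. This proves (a) and (b).

The start of the auction is itself admissible, so it has a competitive equilibrium. There every unit of value above $1$ is sold, and every item is sold at price $1$ to a buyer with value at least $1$. That equilibrium is efficient.
\end{proof}

\section{Conclusion}

Competition alone does not restore the law of one price in a sequential auction. With demands bounded by $d$, the worst equilibrium can retain only a $\Theta(1/d)$ fraction of the optimal welfare, however large the market. The declining price anomaly, where it holds, rules this out.

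Three questions remain. First, our equilibrium uses the order of earlier wins. We do not know whether large markets are competitive under a fixed tie-breaking rule, or more generally when bids depend only on current holdings. The question in~\cite{NPV19} about the limiting frequency of non-monotonic prices under such rules also remains open. Second, off the equilibrium path our buyers sometimes bid above their current values, and we do not know whether the result survives the no-overbidding restriction of~\cite{ALV20}. Third, demand two guarantees near efficiency and demand $3570$ does not. It would be interesting to locate the threshold.

\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}

\bibitem{ALV20}
M.~Ahunbay, B.~Lucier and A.~Vetta.
Two-buyer sequential multiunit auctions with no overbidding.
arXiv:2006.03142, 2020.

\bibitem{AV20}
M.~Ahunbay and A.~Vetta.
The price of anarchy of two-buyer sequential multiunit auctions.
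arXiv:2007.10131, 2020.

\bibitem{Ash89}
O.~Ashenfelter.
How auctions work for wine and art.
{\em Journal of Economic Perspectives}, 3(3):23--36, 1989.

\bibitem{BBB08}
J.~Bae, E.~Beigman, R.~Berry, M.~Honig and R.~Vohra.
Sequential bandwidth and power auctions for distributed spectrum sharing.
{\em IEEE Journal on Selected Areas in Communications}, 26(7):1193--1203, 2008.

\bibitem{BK85}
J.-P.~Beno\^{\i}t and V.~Krishna.
Finitely repeated games.
{\em Econometrica}, 53(4):905--922, 1985.

\bibitem{Bik99}
S.~Bikhchandani.
Auctions of heterogeneous objects.
{\em Games and Economic Behavior}, 26(2):193--220, 1999.

\bibitem{FIL16}
M.~Feldman, N.~Immorlica, B.~Lucier, T.~Roughgarden and V.~Syrgkanis.
The price of anarchy in large games.
In {\em Proceedings of STOC}, 2016. arXiv:1503.04755.

\bibitem{FLS13}
M.~Feldman, B.~Lucier and V.~Syrgkanis.
Limits of efficiency in sequential auctions.
In {\em Proceedings of WINE}, 2013. arXiv:1309.2529.

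\bibitem{GS01}
I.~Gale and M.~Stegeman.
Sequential auctions of endogenously valued objects.
{\em Games and Economic Behavior}, 36(1):74--103, 2001.

\bibitem{NPV19}
V.~Narayan, E.~Prebet and A.~Vetta.
The declining price anomaly is not universal in multi-buyer sequential auctions (but almost is).
arXiv:1905.00853, 2019.

\bibitem{PST12}
R.~Paes Leme, V.~Syrgkanis and \'E.~Tardos.
Sequential auctions and externalities.
In {\em Proceedings of SODA}, 2012. arXiv:1108.2452.

\bibitem{Rod09}
G.~Rodriguez.
Sequential auctions with multi-unit demands.
{\em The B.E. Journal of Theoretical Economics}, 9(1), 2009.

\bibitem{RW90}
A.~Rubinstein and A.~Wolinsky.
Decentralized trading, strategic behaviour and the Walrasian outcome.
{\em Review of Economic Studies}, 57(1):63--78, 1990.

\bibitem{Swi01}
J.~Swinkels.
Efficiency of large private value auctions.
{\em Econometrica}, 69(1):37--68, 2001.

\end{thebibliography}

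\end{document}
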